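\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Unbounded motions in Fermi--Pasta--Ulam--Tsingou lattices and instability of their degenerate fixed points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chains of particles with nearest neighbor forces are the basic examples of Hamiltonian lattice systems. In the Toda lattice, bounded initial data have momenta that are bounded for all time. We prove that this fails for every polynomial potential of degree at least four that is bounded below: some bounded initial datum, asymptotic to a ground state at both ends, generates a solution whose largest momentum tends to infinity. We also prove that every degenerate minimum of finite order of a smooth potential gives a Lyapunov unstable fixed point in $\ell^\infty$, and that for homogeneous potentials arbitrarily small data can grow like a power of time.
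\end{abstract}

\tableofcontents

\section{Introduction}

Infinite chains of interacting particles have been used since the experiment of Fermi, Pasta, Ulam and Tsingou~\cite{FPU} to study how energy moves in extended Hamiltonian systems. If $r_n$ is the relative displacement of the particles $n+1$ and $n$, and $p_n$ is the momentum of the latter, the equations of motion are
\begin{equation}\label{fpu}
\dot r_n=p_{n+1}-p_n,\qquad \dot p_n=V'(r_n)-V'(r_{n-1}),\qquad n\in\Z .
\end{equation}
The natural phase space for states of infinite energy is $\ell^\infty$, the setting of the theory of lattices with decay~\cite{FLM}. In this space, Baldom\'a, Mart\'in and Scarcella~\cite{BMS} have recently constructed invariant manifolds of degenerate fixed points, under a weak contraction hypothesis on the leading nonlinear terms. Their explicit example is a non-conservative perturbation of the Toda lattice.

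For the conservative system~\eqref{fpu} itself, two basic questions arise. Is a degenerate ground state stable in $\ell^\infty$? Do bounded initial data give bounded solutions? Conservation of energy controls data of finite energy and spatially periodic data. In the Toda lattice, the Lax operator controls the momenta for all bounded data. In the harmonic lattice, superposition of waves produces unbounded solutions, but this argument is not available at large amplitude once the force is nonlinear. For anharmonic lattices, the available results are upper bounds that grow with time; see~\cite{LLL,BM}, and~\cite{DSS} for the same question in the discrete Schr\"odinger equation. The diffusion orbits of~\cite{KLS,GG} transport a fixed amount of energy along lattices with specially chosen couplings. We know of no earlier example of an anharmonic polynomial chain with a bounded datum and an unbounded solution.

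The aim of this paper is to answer both questions in the negative. Unbounded solutions exist for \emph{every} polynomial $V$ of degree at least four that is bounded below (Theorem~\ref{thm:poly}). This includes all the classical potentials $r^2/2+c_3r^3+c_4r^4$ with $c_4>0$, and no genericity is involved. Every degenerate ground state of finite order is unstable (Theorem~\ref{thm:deg}). For homogeneous potentials, the growth can be as fast as a power of time (Theorem~\ref{thm:power}).

Let us describe the method. At large amplitude, the chain is close to the one with force $r^N$. The rest state of that chain is degenerate, in the sense that its linearization is nilpotent, and the chain carries solitary waves of every amplitude. We show that a solitary wave which meets small alternating velocities, with the right phase, absorbs all their kinetic energy to leading order. Thus a medium of infinite energy and vanishing amplitude can accelerate the wave forever, in the manner of Fermi acceleration.

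As in~\cite{BMS}, we start from an approximate solution and correct it by means of a right inverse of the linearized equation. We never solve an initial value problem near the wave, so we do not need to know whether the wave is stable. All the spectral information we use follows from one Hardy-type inequality for its profile (Proposition~\ref{prop:wave}).

Several ingredients are borrowed. Solitary waves were constructed by Friesecke and Wattis~\cite{FW}, and we use the integral equation and the iteration of English and Pego~\cite{EP}. Modulation and Floquet reduction around lattice waves come from Friesecke and Pego~\cite{FP}. Reaching by quadratic terms a direction that the linearized system misses is a known device in control theory~\cite{CC}. The gain of energy is a time-reversed form of radiation damping; compare~\cite{SW}.

The paper is organized as follows. Section~\ref{sec:main} contains the hypotheses, the results and a comparison with the Toda lattice. In Section~\ref{sec:linear} we solve the linearized equation. Sections~\ref{sec:proof} and~\ref{sec:power} contain the proofs of Theorems~\ref{thm:main} and~\ref{thm:power}. The solitary wave is studied in Appendix~\ref{app:wave}, and Appendix~\ref{app:flow} collects standard facts on the flow in $\ell^\infty$.

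\section{Unbounded motions in lattices}\label{sec:main}

\subsection{Notation}

\begin{itemize}
\item A state is $x=(r_n,p_n)_{n\in\Z}$. The sup norm is denoted by $|\cdot|$, and $c_0\subset\ell^\infty$ is the space of sequences that tend to zero at both ends.
\item $N\ge3$ is an odd integer and $m=(N+1)/2$. Unless otherwise stated, the positive constants $c,C$ and those implied by $O(\cdot)$ depend only on $N$.
\item For $A>0$ we put $V_A(r)=A^{-N-1}V(Ar)$. If $(r,p)$ solves~\eqref{fpu} with potential $V_A$, then
\begin{equation}\label{scaling}
\bigl(A\,r(A^{m-1}t),\,A^m p(A^{m-1}t)\bigr)
\end{equation}
solves it with potential $V$.
\item For a profile $f$ on $\R$, we write $f_n(s)=f(s-n)$.
\item We put $\Lambda(\xi)=\max\{1-|\xi|,0\}$. For complex $z\neq0$,
\[
D_zf(\xi)=zf(\xi-1)-f(\xi),\qquad D_z^*f(\xi)=z^{-1}f(\xi+1)-f(\xi).
\]
If $|z|=1$, these operators are adjoint in $L^2(\R)$ and have norm at most $2$.
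\end{itemize}

\subsection{Set up and hypotheses}

Given $\nu>0$, we consider potentials $V\in C^\infty(\R)$ with the following properties.
\begin{itemize}
\item[H1] $V\ge0$, $V(0)=0$, and $rV'(r)>0$ for all small $r\ne0$.
\item[H2] For $0\le j\le3$ and $r\in\R$,
\[
\Bigl|\frac{d^j}{dr^j}\bigl(V'(r)-r^N\bigr)\Bigr|\le\nu(1+|r|)^{N-j}.
\]
\end{itemize}
Then $V_A'(0)=0$, and $V_A'(r)-r^N=O(\nu)$ in $C^3$ on bounded sets, uniformly for $A\ge1/2$.

The reference solution is given by the following result, proved in Appendix~\ref{app:wave}.

\begin{proposition}\label{prop:wave}
The equation $R=\Lambda*R^N$ has a smooth, even, positive solution, bounded by a Gaussian, such that $a=NR^{N-1}$ satisfies
\begin{equation}\label{hardy}
\int_\R\frac{|G'|^2}{a}\ge4.01\int_\R|G|^2\qquad\text{for all $G\in H^1(\R)$ with $G(0)=0$.}
\end{equation}
\end{proposition}

We put $F=R^N$ and $P(\xi)=-\int_\xi^{\xi+1}F<0$. Then
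\begin{equation}\label{tw}
R'=D_1P,\qquad P'=-D_1^*F,
\end{equation}
which means that $(R_n(t),P_n(t))$ solves~\eqref{fpu} with $V'(r)=r^N$.

\subsection{Main results}

\subsubsection{Accelerating solitary waves}

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$. There is $\nu_0(N,\alpha)>0$ with the following property. If $V$ satisfies H1 and H2 with $\nu\le\nu_0$, then~\eqref{fpu} has a solution $x:[0,\infty)\to\ell^\infty$ with $x(0)\in c_0$ and
\begin{equation}\label{rate}
(\log t)^\alpha\le|p(t)|^2\le\log t\qquad\text{for all large $t$.}
\end{equation}
Moreover, there are continuous functions $A(t)>0$ and $s(t)$, with $A(0)=1$ and $A(t)\to\infty$, such that, for all $n\in\Z$ and $t\ge0$,
\begin{equation}\label{shape}
\bigl|A^{-1}r_n-R(s-n)\bigr|+\bigl|A^{-m}p_n-P(s-n)\bigr|\le C\nu^{1/(N+1)}.
\end{equation}
\end{theorem}

\subsubsection{Polynomial potentials and degenerate fixed points}

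In the cases of interest, the smallness condition H2 is achieved by scaling.

\begin{theorem}\label{thm:poly}
Let $V$ be a polynomial of degree at least four that is bounded below, let $r_*$ be a point where it attains its minimum, and let $0<\alpha<1$. There is a solution of~\eqref{fpu} with $(r_n(0),p_n(0))\to(r_*,0)$ as $n\to\pm\infty$ and
\[
\sup_n p_n(t)^2\ge(\log t)^\alpha\qquad\text{for all large $t$.}
\]
\end{theorem}

\begin{proof}
After translating $r$ and rescaling $p$ and $t$, we may assume that $r_*=0$, $V(0)=0$ and $V'$ is monic of degree $N$. For large $B$, the potential $V_B$ satisfies H1 and H2 with $\nu$ as small as we wish. Apply Theorem~\ref{thm:main} to $V_B$, with an exponent in $(\alpha,1)$, and use~\eqref{scaling}.
\end{proof}

\begin{theorem}\label{thm:deg}
Let $V$ be smooth near $0$, with $V'(r)=kr^N+O(r^{N+1})$, $k>0$. Then the fixed point $x=0$ of~\eqref{fpu} is Lyapunov unstable in $c_0$, and hence in $\ell^\infty$.
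\end{theorem}

\begin{proof}
We may assume $k=1$. Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and define $\widehat V$ by $\widehat V(0)=0$ and
\[
\widehat V'(r)=r^N+g(r),\qquad g(r)=\chi(r/\rho)\bigl(V'(r)-r^N\bigr).
\]
If $\rho$ is small, then $|g^{(j)}(r)|\le\nu|r|^{N-j}$ for $j\le3$. These bounds are invariant under scaling, so $\widehat V_B$ satisfies H1 and H2 for every $B>0$. For small $B$, Theorem~\ref{thm:main} and~\eqref{scaling} give a solution for $\widehat V$ with $x(0)\in c_0$, $|x(0)|\le CB$ and $|r(t)|\to\infty$. It is a solution for $V$ until $|r(t)|=\rho$.
\end{proof}

\begin{theorem}\label{thm:power}
Let $V(r)=r^{N+1}/(N+1)$. There is $\gamma>0$ such that every neighborhood of $0$ in $\ell^\infty$ contains the initial datum of a solution with
\[
\sup_{0\le t\le T}|x(t)|\ge T^\gamma\qquad\text{for all large $T$.}
\]
\end{theorem}

\begin{remark}
For polynomial potentials as above, every solution in $\ell^\infty$ grows at most like $t^{(N+1)/(N+3)}$ (Proposition~\ref{prop:flow}). So Theorem~\ref{thm:power} is optimal up to the value of $\gamma$. For non-homogeneous polynomials we obtain only logarithmic growth, and we do not claim that the datum in Theorem~\ref{thm:poly} is close to the ground state.
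\end{remark}

\subsubsection{Further results}

\begin{corollary}
Let $V$ be as in Theorem~\ref{thm:poly}, and let $\mathcal B\subset\ell^\infty$ be a sufficiently large closed ball centered at $0$. If $V$ is homogeneous, any positive radius is allowed.
\begin{enumerate}
\item The data in $\mathcal B$ with $\sup_{t\ge0}|p(t)|=\infty$ form a dense $G_\delta$ set for the product topology.
\item For every $M$, some spatially periodic datum in $\mathcal B$ reaches $|p(t)|>M$. Thus finite periodic chains admit no sup norm bound that is uniform in time and in the number of particles.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:poly}, and by~\eqref{scaling} in the homogeneous case, $\mathcal B$ contains a datum $x^*$ with unbounded momenta. Let $\mathcal O_M$ be the set of data in $\mathcal B$ that reach $|p(t)|>M$ for some $t\ge0$. By Proposition~\ref{prop:flow}, it is open in the product topology. So it contains all data in $\mathcal B$ that agree with $x^*$ on some finite interval, including periodic ones. Being also invariant under translations, it is dense. Baire's theorem completes the proof.
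\end{proof}

\subsection{Comparison with the Toda lattice}

For $V(r)=e^{-r}+r-1$, consider the Jacobi operator with diagonal entries $-p_n/2$ and off-diagonal entries $e^{-r_n/2}/2$. It evolves by unitary conjugation~\cite[Chapter 12]{Teschl}, so its norm is constant. Hence
\[
|p(t)|\le|p(0)|+2e^{|r(0)|/2}\qquad\text{for all $t$.}
\]
By Theorem~\ref{thm:poly}, no bound of this kind survives when the Toda potential is replaced by any of its Taylor polynomials of even degree at least four.

\section{The linearized equation}\label{sec:linear}

\subsection{A family of quadratic forms}

Let $\mathcal D$ be the space of complex valued $G\in H^1(\R)$ with $\int|G'|^2/a<\infty$. For $|z|=1$, consider the Hermitian form
\[
Q_z(G)=\int\frac{|G'|^2}{a}-\int|D_z^*G|^2,\qquad G\in\mathcal D.
\]
Its kernel is the set of $G$ that are $Q_z$-orthogonal to all of $\mathcal D$.

\begin{lemma}\label{lem:form}
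The kernel of $Q_z$ is trivial if $z\ne1$, and consists of multiples of $F$ if $z=1$. Moreover, the only bounded, even, real solution of $\psi=\Lambda*(a\psi)$ is $\psi=0$.
\end{lemma}

\begin{proof}
By~\eqref{hardy}, $Q_z$ is positive definite on the hyperplane $G(0)=0$. Since $F'=aR'$, equations~\eqref{tw} give $Q_1(F)=0$. Therefore
\[
Q_z(F)=-2(1-\operatorname{Re}z)\int F(\xi)F(\xi+1)\,d\xi,
\]
which is negative for $z\ne1$. Let $G$ be in the kernel and $\lambda=G(0)/F(0)$. Then $Q_z(G-\lambda F)=|\lambda|^2Q_z(F)\le0$. Hence $G=\lambda F$, and $\lambda=0$ unless $z=1$.

For the last claim, consider $B(f)=\int f^2/a-\int f\,(\Lambda*f)$ on even real functions with $f/a$ bounded. If $\int f=0$, then $G=\int_0^\xi f$ belongs to $\mathcal D$ and $B(f)=Q_1(G)$. So $B$ is positive definite on the hyperplane $\int f=0$. Also $B(F)=(1/N-1)\int R^{N+1}<0$. By the same argument as before, $B$ has trivial kernel. But $a\psi$ belongs to this kernel.
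\end{proof}

\subsection{Solitary waves of the perturbed lattice}

We write $\Xi=(R,mP)$.

\begin{lemma}\label{lem:family}
Assume H1 and H2 with $\nu$ small. For $A\ge1/2$ there are profiles $R_A,P_A$, depending smoothly on $A$, that solve~\eqref{tw} with $F_A=V_A'(R_A)$ in place of $F$. The functions
\[
R_A-R,\quad R_A'-R',\quad P_A-P,\quad A\partial_AR_A,\quad A\partial_AP_A,\quad A\partial_AF_A
\]
are $O(\nu e^{-10|\xi|})$.
\end{lemma}

\begin{proof}
We work in the space of even continuous functions with norm $\sup e^{10|\xi|}|f(\xi)|$. With $R_A=R+\psi$, the equation $R_A=\Lambda*V_A'(R_A)$ reads
\[
\psi-\Lambda*(a\psi)=\Lambda*\bigl(V_A'(R+\psi)-R^N-a\psi\bigr).
\]
The operator on the left is a compact perturbation of the identity. It is injective by Lemma~\ref{lem:form}, and hence invertible. The right side has norm $O(\nu+\|\psi\|^2)$ and derivative $O(\nu+\|\psi\|)$. The contraction principle gives $\psi=O(\nu)$, smooth in $A$. Since $A\partial_AV_A'(r)=rV_A''(r)-NV_A'(r)=O(\nu|r|)$ on bounded sets, differentiation gives $A\partial_A\psi=O(\nu)$. Put $P_A(\xi)=-\int_\xi^{\xi+1}F_A$. The remaining bounds follow, using $R_A'=D_1P_A$.
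\end{proof}

\subsection{A right inverse with decay}

Our unknown will be $w=(y,\sigma)$, where $y=(y_n(s))_{n\in\Z}$, $y_n=(u_n,v_n)$, and $\sigma(s)$ is a real function, constant on each interval $[n,n+1)$. Here $s\in\R$. Define
\[
(\mathcal Lw)_n=\bigl(u_n'-v_{n+1}+v_n,\ v_n'-a_nu_n+a_{n-1}u_{n-1}\bigr)+\sigma\,\Xi_n .
\]
We use the Hilbert spaces
\[
\mathcal F=L^2(\R,e^{-2|\xi|}d\xi;\R^2),\qquad \mathcal H=\{f\in\mathcal F:f'\in\mathcal F\},\qquad \mathcal E=\mathcal H\times\R .
\]
They allow growth at both ends, and $|f(\xi)|\le Ce^{|\xi|}\|f\|_{\mathcal H}$. We identify $w$ with the sequence $w[n]=(y_n(n+\cdot),\sigma(n))\in\mathcal E$. In the same way, $\mathcal Lw$ is a sequence in $\mathcal F$.

\begin{theorem}\label{thm:linear}
\begin{enumerate}
\item There are operators $\mathcal S_k:\mathcal F\to\mathcal E$, with $\|\mathcal S_k\|\le Ce^{-c|k|}$, such that $(\mathcal Sf)[n]=\sum_k\mathcal S_kf[n+k]$ satisfies $\mathcal L\mathcal Sf=f$ for every bounded sequence $f$ in $\mathcal F$.
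\item There is a real profile $Y=(Y^u,Y^v)$ such that $\mathcal L\bigl(((-1)^nY_n)_n,0\bigr)=0$ and
\begin{equation}\label{gain}
-\frac12\int a'\,(Y^u)^2=\frac{J}{N+1},\qquad J:=\int(FR+mP^2)>0 .
\end{equation}
It satisfies $|Y(\xi)|\le C(1+|\xi|)$ on $\R$, and $|Y^u(\xi)|\le C$, $|Y^v(\xi)|\le Ce^{-\xi}$ for $\xi\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $\mathcal L$ is a convolution in $n$. On the complexified spaces, its action on sequences $w[n]=z^n(u,v,\sigma)$ is given by the symbol
\[
L(z)(u,v,\sigma)=L_0(z)(u,v)+\sigma z^{\lfloor\xi\rfloor}\Xi,\qquad
L_0(z)(u,v)=\bigl(u'-D_zv,\ v'+D_z^*(au)\bigr),
\]
which is holomorphic in $z\neq0$.

Let $|z|=1$. By Young's inequality, $f\mapsto\int_0^\xi f$ is bounded from $\mathcal F$ to $\mathcal H$. So $(u,v)\mapsto(u'-D_zv,v')$ is onto, with kernel of dimension two. Multiplication by $a$ is compact from $\mathcal H$ to $\mathcal F$. Thus $L_0(z)$ is Fredholm of index two.

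An annihilator of its range is a pair $(G,H)$ with $e^{|\xi|}(G,H)\in L^2$ and
\[
G'=aD_zH,\qquad H'=-D_z^*G .
\]
Then $G\in\mathcal D$ and, for $\phi\in\mathcal D$,
\[
\int\frac{\bar\phi'G'}{a}=\int\bar\phi'D_zH=\int\overline{D_z^*\phi}\,D_z^*G .
\]
So $G$ is in the kernel of $Q_z$. By Lemma~\ref{lem:form}, $L_0(z)$ is onto for $z\ne1$, and for $z=1$ every annihilator is a multiple of $(F,P)$. The pairing of $(F,P)$ with $\Xi$ is $J\ne0$. Hence $L(z)$ is onto for all $|z|=1$.

The right inverse $L(z)^*(L(z)L(z)^*)^{-1}$ is real analytic on the circle, so its Fourier coefficients decay exponentially. They define a right inverse of $\mathcal L$. Since $\mathcal L$ is real, we may take real parts. This proves the first claim.

The real kernel of $L_0(-1)$ has dimension two. Its elements satisfy
\[
u'(\xi)=-v(\xi-1)-v(\xi),\qquad v'(\xi)=(au)(\xi)+(au)(\xi+1).
\]
So $v$ has limits at $\pm\infty$, reached faster than any exponential. Choose a nonzero element with $v(+\infty)=0$. It satisfies the stated bounds.

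We claim that $v(-\infty)\ne0$. Otherwise $u$ is bounded and $\int au=0$. Then $G=\int_{-\infty}^\xi au$ belongs to $\mathcal D$, $v=-D_{-1}^*G$, and $(G'/a)'=-D_{-1}D_{-1}^*G$. So $G$ is in the kernel of $Q_{-1}$, which gives $G=0$ and $u=v=0$, a contradiction. Finally,
\[
-\frac12\int a'u^2=\int au\,D_{-1}v=-\int v'v=\frac12v(-\infty)^2>0,
\]
and a multiple of $(u,v)$ satisfies~\eqref{gain}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first solve a truncated equation and compute the growth of the amplitude. Then we show that the truncation is never active. Throughout, $V$ satisfies H1 and H2 with $\nu$ small. Sections~\ref{sec:setting}--\ref{sec:energy} are also used in the proof of Theorem~\ref{thm:power}.

\subsection{The truncated equation}\label{sec:setting}

We use the position $s\ge0$ of the wave as time. Given $\sigma$, let
\[
A(s)=\exp\int_0^s\sigma,\qquad t(s)=\int_0^sA^{1-m}.
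\]
We look for solutions of the form
\begin{equation}\label{ansatz}
r_n=A\,(R_{A,n}+u_n),\qquad p_n=A^m(P_{A,n}+v_n).
\end{equation}
Put $\Xi_A=(\Xi_A^u,\Xi_A^v)=(R_A+A\partial_AR_A,\ mP_A+A\partial_AP_A)$. Then~\eqref{fpu} becomes
\begin{equation}\label{sys}
u_n'=v_{n+1}-v_n-\sigma u_n-\sigma\Xi^u_{A,n},\qquad
v_n'=\Phi_n-\Phi_{n-1}-m\sigma v_n-\sigma\Xi^v_{A,n},
\end{equation}
with $\Phi_n=V_A'(R_{A,n}+u_n)-V_A'(R_{A,n})$.

Fix $b\in(0,\nu]$ such that $rV'(r)>0$ for $0<|r|\le b$. The amplitude of the medium at the site $n$ will be a number $\eps_n>0$. We write $\eps(s)=\eps_{\lfloor s\rfloor}$ and assume
\begin{gather}
\eps_n\le\eps_0\le\nu^2,\qquad e^{-\nu}\le\eps_{n+1}/\eps_n\le e^{\nu},\qquad \eps_n=\eps_0e^{\nu n}\ \text{ for }n<0,\label{adm1}\\
\eps(s)\exp\int_0^s\eps^2\le\frac{\nu b^2}{2}\qquad\text{for }s\ge0.\label{adm2}
\end{gather}

Let $\delta\in(0,1]$ be a constant depending only on $N$, to be chosen in Lemma~\ref{lem:fix}. We take $\nu$ small compared with $\delta$. Let $\hat u_n$ be the point nearest to $u_n$ in the interval
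\[
[-b/A,b/A]\ \text{ if }n\ge s\ \text{(ahead of the wave)},\qquad [-\delta,\delta]\ \text{ if }n<s\ \text{(behind it)}.
\]
From now on, in~\eqref{sys} we take
\[
\Phi_n=a_nu_n+\mathcal M_n,\qquad \mathcal M_n=V_A'(R_{A,n}+\hat u_n)-V_A'(R_{A,n})-a_n\hat u_n .
\]
This is the original expression when $\hat u_n=u_n$. Define $\mathcal N(w)_n=0$ for $s<0$ and, for $s\ge0$,
\[
\mathcal N(w)_n=\bigl(-\sigma u_n,\ \mathcal M_n-\mathcal M_{n-1}-m\sigma v_n\bigr)-\sigma(\Xi_{A,n}-\Xi_n).
\]
In the definition of $\mathcal N$, we replace $A$ by $\max\{A,1/2\}$. The truncated equation is $\mathcal Lw=\mathcal N(w)$. It coincides with~\eqref{sys} where $s\ge0$ and $A\ge1/2$.

\begin{lemma}\label{lem:fix}
The truncated equation has a solution such that, for all $n$ and $s$,
\begin{equation}\label{close}
|y_n-(-1)^n\eps_nY_n|\le C\nu\eps_ne^{|s-n|},\qquad |\sigma|\le C\nu\eps,\qquad |y_n|\le C\eps\,e^{\frac54|s-n|}.
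\end{equation}
Moreover,
\begin{equation}\label{left}
|y_n(0)|\le C\eps_n(1+|n|)\qquad\text{for }n\le0.
\end{equation}
\end{lemma}

\begin{proof}
The approximate solution is $w^0=(y^0,0)$, with $y^0_n=(-1)^n\eps_nY_n$. By Theorem~\ref{thm:linear},
\[
(\mathcal Lw^0)_n=(-1)^n\bigl((\eps_{n+1}-\eps_n)Y^v_{n+1},\ (\eps_n-\eps_{n-1})a_{n-1}Y^u_{n-1}\bigr),
\]
so $\|\mathcal Lw^0[n]\|\le C\nu\eps_n$. For $\vartheta\le1$, let $\mathcal K$ be the set of $\tilde w$ with $\|\tilde w[n]\|\le\vartheta\eps_n$ for all $n$. We look for a fixed point in $\mathcal K$ of
\[
\mathcal T\tilde w=\mathcal S\bigl(\mathcal N(w^0+\tilde w)-\mathcal Lw^0\bigr).
\]
For $w=w^0+\tilde w$ we have
\[
|\mathcal M_n|\le C(\nu|u_n|+\hat u_n^2),\qquad \hat u_n^2\le4(u_n^0)^2+2\delta|\tilde u_n| .
\]
Since $Y$ grows at most linearly, these terms contribute $O((\nu+\delta\vartheta)\eps_n)$ to $\|\mathcal N(w)[n]\|$. The other terms contribute $O(\nu\eps_n)$, by Lemma~\ref{lem:family} and the bounds $|\sigma|\le\eps\le\min\{\nu^2,C\eps_ne^{\nu|s-n|}\}$. For small $\nu$, the decay of $\mathcal S_k$ and~\eqref{adm1} give
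\[
\|\mathcal T\tilde w[n]\|\le C_0(\nu+\delta\vartheta)\eps_n,
\]
where $C_0\ge1$ depends only on $N$. With $\delta=1/(2C_0)$ and $\vartheta=2C_0\nu$, we obtain $\mathcal T(\mathcal K)\subset\mathcal K$.

With the product of the weak topologies, $\mathcal K$ is convex, compact and metrizable. Convergence in $\mathcal K$ implies locally uniform convergence of $\sigma$, of $A$ and of each $y_n$. So each $\mathcal N(w)[n]$ converges pointwise and, being bounded, weakly in $\mathcal F$. Hence $\mathcal T$ is continuous, and the Schauder--Tychonoff theorem gives a fixed point. It satisfies~\eqref{close}.

For $s\le0$ we have $\mathcal Lw=0$, so $|v_n'|\le C\eps_ne^{-|s-n|}$. Integrating from $s=n$ gives $|v_n(s)|\le C\eps_n$ for $n,s\le0$. Integrating the equation for $u_n$ then gives~\eqref{left}.
\end{proof}

\subsection{Growth of the amplitude}

\begin{lemma}\label{lem:growth}
For all $s\ge0$ we have $1/4<A^2<2\exp\int_0^s\eps^2$. For $0\le s_1\le s_2$,
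\begin{equation}\label{growth}
(N+1)\log\frac{A(s_2)}{A(s_1)}=(1+O(\nu))\int_{s_1}^{s_2}\eps^2+O(\nu).
\end{equation}
\end{lemma}

\begin{proof}
We work on the largest interval $[0,s_*)$ where the bounds on $A^2$ hold. There $\eps A^2\le\nu b^2$, by~\eqref{adm2}.

For fixed $A$, the energy $\sum_n\bigl(\frac12A^{2m}P_{A,n}^2+V(AR_{A,n})\bigr)$ of the wave does not depend on $s$. Applying $A^{-N}\partial_A$, we see that the same is true of
\[
J(A)=\sum_n\bigl(F_{A,n}\Xi^u_{A,n}+P_{A,n}\Xi^v_{A,n}\bigr).
\]
Averaging over $s\in[0,1]$ gives $J(A)=J+O(\nu)$.

Let $I(s)=\sum_n(F_{A,n}u_n+P_{A,n}v_n)=O(\eps)$. We differentiate using~\eqref{sys}, sum by parts and use~\eqref{tw} for $R_A,P_A$. The terms containing a product of $\sigma$ and $y$ add up to $O(\nu\eps^2)$, so
\begin{equation}\label{Iprime}
I'+\sigma J(A)=-\sum_nR_A'(s-n)\bigl(\Phi_n-V_A''(R_{A,n})u_n\bigr)+O(\nu\eps^2).
\end{equation}
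We have
\[
\Phi_n-V_A''(R_{A,n})u_n=\tfrac12V_A'''(R_{A,n})u_n^2+O\bigl(A^2b^{-2}|u_n|^3\bigr).
\]
Indeed, if $\hat u_n=u_n$, this is Taylor's formula. Otherwise $|u_n|\ge b/A$, and the explicit terms on both sides are $O(|u_n|+u_n^2)$. By~\eqref{close} and Lemma~\ref{lem:family}, the remainders contribute $O(A^2b^{-2}\eps^3)=O(\nu\eps^2)$ to~\eqref{Iprime}. Also,
\[
R_A'V_A'''(R_A)=a'+O(\nu e^{-10|\xi|}),\qquad u_n^2=\eps^2(Y_n^u)^2+O(\nu\eps^2e^{3|s-n|}).
\]
Therefore
\[
I'+\sigma J(A)=\eps^2\Bigl(-\frac12\sum_na_n'(Y_n^u)^2+O(\nu)\Bigr).
\]
The first term in the parentheses has period $1$ in $s$ and, by~\eqref{gain}, mean $J/(N+1)$. The function $\eps\le\nu^2$ is constant between consecutive integers, and
\[
\int_{s_1}^{s_2}\sigma J(A)\,ds=\int_{A(s_1)}^{A(s_2)}J(A)\frac{dA}{A}=(J+O(\nu))\log\frac{A(s_2)}{A(s_1)}.
\]
Integration gives~\eqref{growth} on $[0,s_*)$. With $s_1=0$, it improves both bounds on $A^2$, so $s_*=\infty$.
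\end{proof}

Put $h=\eps^2A^{N+1}$. From~\eqref{growth} we get $A(s_1)^{N+1}\le2A(s)^{N+1}\exp(-\frac12\int_{s_1}^s\eps^2)$ for $s_1\le s$, and $A(s)^{N+1}\le2\exp(2\int_0^s\eps^2)$. Together with~\eqref{adm2}, this gives
\begin{equation}\label{hbound}
\int_0^sh\le4A(s)^{N+1},\qquad h\le1 .
\end{equation}

\subsection{Energy estimates away from the wave}\label{sec:energy}

Write $\Phi_n=V_A'(\hat u_n)+\Psi_n$. Since $V_A'(0)=0$,
\begin{equation}\label{Psi}
|\Psi_n|\le Ce^{-10|s-n|}|u_n| .
\end{equation}
Behind the wave, we put $U=V$. Ahead of it, $U$ is the $C^1$ function that equals $V$ on $[-b,b]$ and is affine on each side of this interval. In both cases $U\ge0$. Let $U_A(r)=A^{-N-1}U(Ar)$ and
\[
e_n=\tfrac12v_n^2+U_A(u_n),\qquad j_n=v_{n+1}U_A'(u_n).
\]
Suppose that $U_A'(u_k)=V_A'(\hat u_k)$ for $k=n-1,n$. This always holds ahead of the wave, and it holds behind the wave where the truncation is inactive. Then~\eqref{sys} gives
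\begin{equation}\label{balance}
(A^{N+1}e_n)'=A^{N+1}(j_n-j_{n-1}+g_n),
\end{equation}
where, by~\eqref{close} and~\eqref{Psi},
\[
g_n=v_n(\Psi_n-\Psi_{n-1}-\sigma\Xi^v_{A,n})-\sigma U_A'(u_n)\Xi^u_{A,n}=O(\eps^2e^{-7|s-n|}).
\]
We fix a smooth nondecreasing function $\theta$, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$.

The first estimate says that the wake receives only a small fraction of the energy. It is here that we use $Y^v(+\infty)=0$.

\begin{lemma}\label{lem:behind}
For $s\ge0$ and $n<s$, we have $|y_n|\le C\nu^{1/(N+1)}$. In particular, $\hat u_n=u_n$.
\end{lemma}

\begin{proof}
We first show that $y_n$ decays as $n\to-\infty$. The truncated equation gives
\[
|y_n'|\le C\bigl(|y_{n-1}|+|y_n|+|y_{n+1}|+e^{-|s-n|}\bigr).
\]
By~\eqref{close}, $y_n$ grows at most exponentially in $n$, so the integral form of this inequality can be iterated indefinitely. Using~\eqref{left}, we find that $|y_n(s)|/\max\{e^{\nu n/2},e^n\}$ is bounded in $n$, locally uniformly in $s\ge0$. Also, $\sup_{n\le0}|y_n(0)|\le C\nu$, and $|y_n(n)|\le C\nu^2$ for all $n$. By continuity, it suffices to prove the estimate on an interval $[0,s_*]$ on which $|u_n|\le\delta$ for all $n<s$.

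Let $\ell=\frac12\log(1/\nu)$. For $0<s-n\le\ell+4$, \eqref{close} gives $|y_n|\le C\nu$. For the other sites, put $\chi_n=\theta(s-n-\ell)$ and $W=A^{N+1}\sum_n\chi_ne_n$. By~\eqref{balance},
\[
W'=A^{N+1}\sum_n\bigl(\chi_n'e_n+(\chi_n-\chi_{n+1})j_n+\chi_ng_n\bigr).
\]
The first two terms involve only sites with $\ell+1\le s-n\le\ell+4$. At these sites, \eqref{close} and the bounds on $Y$ for $\xi\ge0$ give $|v_n|\le C\nu^{1/2}\eps$ and $|u_n|\le C\eps$. Hence $|V_A'(u_n)|\le C\nu\eps$ and $V_A(u_n)\le C\nu\eps^2$. So these two terms contribute $O(\nu\eps^2)$ to the sum. The last one contributes $O(e^{-7\ell}\eps^2)$. Thus $W'\le C\nu h$.

By~\eqref{left}, $W(0)\le C\eps_0^2\nu^{-3}\le C\nu$. Now~\eqref{hbound} gives $W\le C\nu A^{N+1}$, so $e_n\le C\nu$ for $s-n\ge\ell+3$. Since $V_A\ge0$ and $V_A(u)\ge u^{N+1}/(N+1)-C\nu$ for $|u|\le1$, the estimate follows.
\end{proof}

Ahead of the wave, we use the original units: $\tilde r_n=Au_n$ and $\tilde p_n=A^mv_n$. For $0\le n-s\le3$, we have
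\begin{equation}\label{near}
|y_n|\le C\eps\le C\nu b^2A^{-2}<b/A .
\end{equation}
For the other sites, we have the following bound.

\begin{lemma}\label{lem:ahead}
Let $\phi(\xi)=1/(1+e^{3\xi})$. If $s\ge0$ and $k\ge s+3$, then
\[
\tfrac12\tilde p_k^2+U(\tilde r_k)\le C\int_0^\infty h(\tau)\,\phi\bigl(|\tau-k|-\tau/2\bigr)\,d\tau .
\]
\end{lemma}

\begin{proof}
By H2 and $b\le\nu$, the Lipschitz constant of $U_A'$ is $O(\nu)$. Since $U_A\ge0$, this implies $(U_A')^2\le C\nu U_A$. Hence $|j_n|\le C\nu^{1/2}(e_n+e_{n+1})$. By~\eqref{close}, $e_n\le C\eps^2e^{\frac52(n-s)}$ for $n\ge s$.

Put $\omega_n(s)=\phi(|n-k|-s/2)$, $\chi_n=\omega_n\theta(n-s)$ and $W=A^{N+1}\sum_n\chi_ne_n$. The series converges and $W(s)\le Ch(s)e^{3k-3s/2}$, so $W(s)\to0$ as $s\to\infty$. The formula for $W'$ in the previous proof holds again.

For $n>s+4$ we have $\chi_n=\omega_n$, and
\[
\omega_n'=\tfrac32\omega_n(1-\omega_n),\qquad |\omega_n-\omega_{n+1}|\le C\min\{\omega_n',\omega_{n+1}'\}.
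\]
So the sum of $\chi_n'e_n+(\chi_n-\chi_{n+1})j_n$ over these sites is nonnegative for small $\nu$. For the terms with $s+1\le n\le s+4$, and for all the terms $\chi_ng_n$, we use $\omega_n\le e^{3|n-s|}\phi(|s-k|-s/2)$. We obtain
\[
W'\ge-Ch(s)\,\phi(|s-k|-s/2).
\]
Integrate from $s$ to $\infty$, and note that $\chi_k\ge1/2$ when $k\ge s+3$.
\end{proof}

\subsection{Choice of the medium}

Let $\beta=(1+\alpha)/2$, and fix $\alpha<\alpha_1<\beta<\alpha_2<1$. We take
\[
\eps_n^2=\frac{\beta}{(n+n_0)\log(n+n_0)},\qquad n\ge0,
\]
where $n_0$ is large, depending on $V$, $\nu$, $b$ and $\alpha$. With $\lambda(s)=\log(s+n_0)/\log n_0$, we have $\int_0^s\eps^2=\beta\log\lambda(s)+O(\eps_0^2)$. So~\eqref{adm1} and~\eqref{adm2} hold. For small $\nu$, Lemma~\ref{lem:growth} gives
\begin{equation}\label{Arate}
\tfrac12\lambda^{\alpha_1}\le A^{N+1}\le2\lambda^{\alpha_2},\qquad
h(s)\le\frac{C(\log(s+n_0))^{\alpha_2-1}}{s+n_0}.
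\end{equation}

We split the integral in Lemma~\ref{lem:ahead} at $\tau=k/2$. For $\tau\le k/2$, the factor $\phi$ is at most $e^{-3k/4}$. Its integral over $\tau\ge k/2$ is $O(k)$. Therefore
\begin{equation}\label{right}
\tfrac12\tilde p_k^2+U(\tilde r_k)\le C(\log(k+n_0))^{\alpha_2-1},\qquad k\ge s+3.
\end{equation}
For large $n_0$, the right side is less than $\min\{V(b),V(-b),\nu\}$. Since $U$ is strictly monotone on each side of $0$, we get $|\tilde r_k|<b$ and $|y_k|\le C\nu^{1/2}$.

Together with~\eqref{near} and Lemma~\ref{lem:behind}, this shows that $\hat u_n=u_n$ for all $n$ and all $s\ge0$. Thus~\eqref{ansatz} solves~\eqref{fpu} and satisfies~\eqref{shape}. It is locally bounded in $\ell^\infty$, and hence a solution in that space. By~\eqref{left} and~\eqref{right}, $x(0)\in c_0$.

By~\eqref{Arate}, $A\to\infty$, $t(s)\to\infty$ and $\log t(s)/\log s\to1$. Since $P<0$, \eqref{shape} shows that $|p|^2$ is comparable to $A^{N+1}$. So~\eqref{rate} follows from~\eqref{Arate}, and Theorem~\ref{thm:main} is proved.

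\section{Proof of Theorem~\ref{thm:power}}\label{sec:power}

Faster growth requires a medium with so much energy that Lemma~\ref{lem:ahead} no longer controls it. We argue by a dichotomy: either the medium stays small, or it already exhibits the desired growth.

Let $V(r)=r^{N+1}/(N+1)$, and fix a small $\nu$ depending only on $N$. Define
\[
[x]=\sup_n\max\{|r_n|,|p_n|^{1/m}\},\qquad
\mathcal A(T)=\sup\bigl\{[x(t)]:[x(0)]\le1,\ |t|\le T\bigr\}.
\]
By~\eqref{scaling},
\begin{equation}\label{amp}
[x(0)]\le\eta\le1\quad\Longrightarrow\quad[x(t)]\le\eta\,\mathcal A(T)\ \text{ for }|t|\le T.
\end{equation}

\begin{proposition}\label{prop:amp}
For all large $M$, we have $\mathcal A(M^{9m})>M^{1/(100m)}$.
\end{proposition}

\begin{proof}
Put $T=M^{9m}$, and suppose that $\mathcal A(T)\le M^{1/(100m)}$. We apply Section~\ref{sec:proof} with
\[
b=M^{-1},\quad \eps_0=M^{-4m},\quad n_1=\lceil M^{8m}\log M\rceil,\quad
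\eps_n=\eps_0\min\{1,e^{-\nu(n-n_1)}\}\quad(n\ge0).
\]
Then $\int_0^\infty\eps^2=\log M+o(1)$, so~\eqref{adm1} and~\eqref{adm2} hold. Lemma~\ref{lem:growth} gives $A\le M$ and $A(n_1)\ge cM^{1/(4m)}$. Note that $dt/ds\le C$.

\emph{Step 1: a rough bound.} For $n\ge s+1$, equations~\eqref{sys}, \eqref{close} and~\eqref{Psi} give, in the time $t$,
\begin{equation}\label{medium}
\begin{aligned}
\dot{\tilde r}_n&=\tilde p_{n+1}-\tilde p_n+O(M^{-N}e^{-8(n-s)}),\\
\dot{\tilde p}_n&=U'(\tilde r_n)-U'(\tilde r_{n-1})+O(M^{-N}e^{-8(n-s)}).
\end{aligned}
\end{equation}
Here $|U'|\le M^{-N}$, and the Lipschitz constant of $U'$ is at most $NM^{-2}$. For $0\le n-s\le1$, \eqref{close} gives $|\tilde r_n|+|\tilde p_n|\le M^{-N}$. Integrating backwards from $s=n-1$, we get
\begin{equation}\label{rough}
|\tilde p_n|\le CM^{-N}(1+n-s),\qquad|\tilde r_n|\le CM^{-N}(1+n-s)^2,\qquad n\ge s\ge0.
\end{equation}

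\emph{Step 2: induction on the distance to the wave.} Put $\ell_j=M^{(j+1)/2}$ and $\eta_j=(2\mathcal A(T))^jM^{-6/5}$, for $0\le j\le16m$. Our assumption gives $\eta_j\le2^{16m}M^{-26/25}<b$. We claim that
\begin{equation}\label{induct}
\max\{|\tilde r_k|,|\tilde p_k|^{1/m}\}\le\eta_j\qquad\text{if $s\ge0$ and }0\le k-s\le\ell_j .
\end{equation}
For $j=0$, this follows from~\eqref{rough}, which bounds the left side by $CM^{-5/4}$.

Assume~\eqref{induct} for some $j<16m$, and let $\ell_j<k-s\le\ell_{j+1}$. Put $s_1=k-3\ell_j/4>s$ and $I=\{n:|n-k|\le\ell_j/4\}$. For $n\in I$ we have $\ell_j/2\le n-s_1\le\ell_j$. Let $(\bar r,\bar p)$ be the solution of~\eqref{fpu} that, at time $t(s_1)$, equals $(\tilde r,\tilde p)$ on $I$ and vanishes elsewhere.

The interval $[t(s),t(s_1)]$ has length $\tau\le CM^{1/2}\ell_j\le T$. On it, \eqref{amp} gives $[(\bar r,\bar p)]\le\eta_{j+1}/2<b$. So $(\bar r,\bar p)$ also solves~\eqref{fpu} with potential $U$. By~\eqref{medium}, the differences $d_n=M^{-1}|\tilde r_n-\bar r_n|+|\tilde p_n-\bar p_n|$ satisfy
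\[
|\dot d_n|\le CM^{-1}(d_{n-1}+d_n+d_{n+1})+e^{-4\ell_j},\qquad n\in I.
\]
On $I$, they vanish at $t(s_1)$ and are at most $M^{17m}$, by~\eqref{rough}. Iterating the integral inequality $q=\lfloor\ell_j/4\rfloor$ times, we obtain
\[
d_k\le M^{17m}\frac{(C\tau/M)^q}{q!}+\tau e^{C\tau/M-4\ell_j}\le e^{-\sqrt M}
\]
for large $M$, because $\tau/M\le CM^{-1/2}q$. This proves~\eqref{induct} for $j+1$.

\emph{Step 3: conclusion.} If $k-s>\ell_{16m}$, then $k\ge4n_1$. In the integral of Lemma~\ref{lem:ahead}, the factor $\phi$ is then at most $e^{-3n_1}$ for $\tau\le2n_1$, while $h(\tau)\le Ce^{-2\nu(\tau-n_1)}$ for $\tau\ge2n_1$. So $\frac12\tilde p_k^2+U(\tilde r_k)\le Ce^{-\nu n_1}<V(b)$.

By this bound, \eqref{induct} and Lemma~\ref{lem:behind}, the truncation is never active. Hence~\eqref{ansatz} solves~\eqref{fpu}, with $[x(0)]\le C$ and $[x(t(n_1))]\ge cM^{1/(4m)}$. Rescale it so that $[x(0)]\le1$. Since $t(n_1)\le Cn_1=o(T)$, we get $\mathcal A(T)\ge cM^{1/(4m)}$. For large $M$, this contradicts our assumption.
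\end{proof}

We can now finish the proof of Theorem~\ref{thm:power}. Let $2\gamma=1/(900m^2)$. By Proposition~\ref{prop:amp} and time reversal, for each large integer $j$ there is a datum in the unit ball of $\ell^\infty$ that reaches $[x(t)]>2^{2\gamma j}$ at some $t\in[0,2^j]$. By Proposition~\ref{prop:flow}, the same holds for every datum in the ball that agrees with it on a suitable finite interval.

Place translates of these finite pieces on disjoint intervals, and put zero elsewhere. The resulting solution satisfies $\sup_{0\le t\le T}[x(t)]\ge cT^{2\gamma}$ for all large $T$. Scaling makes its datum as small as we wish and changes only the constant. Since $|x|\ge[x]$ when $[x]\ge1$, the theorem follows.

\appendix
\section{The solitary wave of the homogeneous lattice}\label{app:wave}

In this appendix we prove Proposition~\ref{prop:wave}.

\subsection{Construction}

For even nonnegative functions, we write $f\preceq g$ if $f(y)g(x)\le f(x)g(y)$ whenever $0\le x\le y$. For probability densities, this implies $\int\varphi f\ge\int\varphi g$ for every bounded even $\varphi$ that is nonincreasing on $[0,\infty)$.

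\begin{lemma}\label{lem:order}
Convolution with a centered Gaussian, or with $\Lambda$, preserves $\preceq$.
\end{lemma}

\begin{proof}
On even functions, convolution with an even function $k$ has kernel $K(\xi,y)=k(\xi-y)+k(\xi+y)$ on $[0,\infty)^2$. By the Cauchy--Binet formula (see~\cite{Karlin}), it suffices to check that the $2\times2$ minors of $K$ are nonnegative. For a Gaussian, this holds because $K$ equals $\cosh(\lambda\xi y)$, for some $\lambda>0$, times positive factors that depend on one variable each.

For $\Lambda$, the kernel is positive exactly on the band $|\xi-y|<1$. If the antidiagonal product of a minor is nonzero, the whole rectangle lies in this band. So it suffices to check that $\partial_\xi\log K$ is nondecreasing in $y$ there. For $y<\xi$, it equals $-1/(1-\xi)$ if $y<1-\xi$, and $-1/(1-\xi+y)$ otherwise. For $y>\xi$, it equals $0$ if $y<1-\xi$, and $1/(1+\xi-y)$ otherwise. This is nondecreasing.
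\end{proof}

We call $f$ $\lambda$-log-concave if $fe^{\lambda\xi^2/2}$ is log-concave. The convolution of a $\lambda_1$- and a $\lambda_2$-log-concave density is $\lambda_1\lambda_2/(\lambda_1+\lambda_2)$-log-concave; see~\cite{SaW}. The function $\Lambda$ is $1$-log-concave.

Let $\mu_0$ be the centered Gaussian density of variance $1/(4(N-1))$, and define
\[
\mu_{j+1}=\frac{(\Lambda*\mu_j)^N}{\int(\Lambda*\mu_j)^N}.
\]
By induction, each $\mu_j$ is $(N-1)$-log-concave. Since $4y(1-y)\le1$, we have $\Lambda\preceq e^{-2\xi^2}$. By Lemma~\ref{lem:order}, $\Lambda*\mu_0\preceq e^{-2(N-1)\xi^2/N}$. So $\mu_1\preceq\mu_0$ and, by the same lemma, $\mu_{j+1}\preceq\mu_j$ for all $j$.

Thus the tails of $\mu_j$ decrease with $j$, and $\mu_j$ converges weakly to a probability measure $\mu$. The densities $\Lambda*\mu_j\le1$ converge pointwise and in $L^1$ to $\varrho=\Lambda*\mu$. Hence $\mu_j$ converges pointwise, and
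\[
\mu=\varrho^N/Z,\qquad Z=\int\varrho^N,\qquad \mu\preceq\mu_0,\qquad\varrho\preceq\Lambda*\mu_0 .
\]
The equation $\varrho=\Lambda*\varrho^N/Z$ shows that $\varrho$ is smooth and positive. It is even and $(1-1/N)$-log-concave. The function $R=Z^{-1/(N-1)}\varrho$ solves $R=\Lambda*R^N$ and is bounded by a Gaussian. Moreover,
\[
a=N\varrho^{N-1}/Z=N\mu/\varrho .
\]

\subsection{The Hardy inequality}

By symmetry, it suffices to prove~\eqref{hardy} on $(0,\infty)$, for real $G$ with finite left side. In the variable $I(\xi)=\int_0^\xi a$, the left side is the Dirichlet integral on a bounded interval, at whose ends $G$ vanishes. By density and Fatou's lemma, we may assume that $G\in C_c^\infty(0,\infty)$.

\emph{Case $N\ge5$.} For $0\le\xi\le1/2$,
\[
-\varrho'(\xi)=\int_0^\xi\bigl(2\mu(y)-\mu(1-y)-\mu(1+y)\bigr)\,dy .
\]
Since $\mu\preceq\mu_0$, we have $\mu(1-y)+\mu(1+y)\le2\mu(y)e^{-8}\cosh16y$ for $0\le y\le1/2$. The function $e^{-8}\cosh16y$ is increasing, with mean at most $1/16$ on $[0,\xi]$, and $\mu$ is decreasing. Chebyshev's integral inequality gives $-\varrho'(\xi)\ge\frac{15}8\int_0^\xi\mu$. Also $I(\xi)\le N\varrho(\xi)^{-1}\int_0^\xi\mu$. Hence
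\[
-\frac{a'}{a}=-(N-1)\frac{\varrho'}{\varrho}\ge\frac45\cdot\frac{15}8\,I=\frac32I\qquad\text{on }[0,1/2].
\]
Since $a\preceq e^{-32\xi^2/5}$, the usual Gaussian tail bound gives
\[
1-\frac{I(1/2)}{I(\infty)}\le\frac{e^{-1.6}}{\sqrt{1.6\pi}}<0.1 .
\]
As $-a'/a$ is nondecreasing, we obtain $-a'/a\ge1.35\,I$ on all of $[0,\infty)$. Multiplying by $a=I'$ and integrating from $\xi$ to $\infty$,
\[
a\ge0.675\,I(\infty)^2(1-\zeta^2),\qquad\zeta=I/I(\infty).
\]
The function $\varphi=\zeta(1-\zeta^2)$ is positive on $(0,1)$ and solves $-\varphi_{\zeta\zeta}=6\varphi/(1-\zeta^2)$. Expanding $\int\varphi^2((G/\varphi)_\zeta)^2\,d\zeta\ge0$, we conclude that
\[
\int_0^\infty\frac{G'^2}{a}\,d\xi=\frac1{I(\infty)}\int_0^1G_\zeta^2\,d\zeta
\ge\frac6{I(\infty)}\int_0^1\frac{G^2}{1-\zeta^2}\,d\zeta\ge4.05\int_0^\infty G^2\,d\xi .
\]

\emph{Case $N=3$.} We use the one-dimensional argument of Payne and Weinberger~\cite{PW}. The variable $\zeta=\int_0^\xi\sqrt a$ ranges over an interval of length $\frac12\sqrt{3/Z}$. Put $\psi=-\frac12\log a$ and $G=e^{-\psi/2}g$. Then
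\[
\int G^2\,d\xi=\int g^2\,d\zeta,\qquad
\int\frac{G'^2}{a}\,d\xi=\int\Bigl(g_\zeta^2+\bigl(\tfrac14\psi_\zeta^2+\tfrac12\psi_{\zeta\zeta}\bigr)g^2\Bigr)d\zeta .
\]
With $\kappa=-\varrho'/\varrho$, we have $\psi_{\zeta\zeta}=(\kappa'+\kappa^2)/a\ge2Z/9$, because $\kappa'\ge2/3$ and $a\le3/Z$. By Wirtinger's inequality, \eqref{hardy} holds with the constant $(4\pi^2/3+1/9)Z$.

It remains to bound $Z$ from below. Since $\varrho\preceq\Lambda*\mu_0$ and $\mu_0$ has variance $1/8$,
\[
\int\varrho\,e^{-3\xi^2}\ge\sqrt{\frac47}\int\Lambda(y)e^{-12y^2/7}\,dy
\ge\sqrt{\frac47}\,\sum_{k=0}^5\frac{(-12/7)^k}{k!\,(k+1)(2k+1)}.
\]
The sum equals $0.7883\ldots$. By H\"older's inequality, the cube of the left side is at most $Z\bigl(\int e^{-9\xi^2/2}\bigr)^2=2\pi Z/9$. So
\[
Z\ge\frac9{2\pi}\Bigl(\frac47\Bigr)^{3/2}(0.788)^3>0.3027,\qquad
\Bigl(\frac{4\pi^2}3+\frac19\Bigr)Z>13.27\cdot0.3027>4.01 .
\]
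This proves Proposition~\ref{prop:wave}.

\section{The flow on bounded sequences}\label{app:flow}

The following facts are obtained by the local energy method of~\cite{LLL,BM}.

\begin{proposition}\label{prop:flow}
Let $V$ be a polynomial of degree $N+1$ that is bounded below, and let $\mathcal B\subset\ell^\infty$ be a ball. Solutions with data in $\mathcal B$ are global and satisfy $|x(t)|\le C(1+|t|)^{(N+1)/(N+3)}$, where $C$ depends on $V$ and $\mathcal B$. For each $k$ and $t$, the map $x(0)\mapsto x_k(t)$ is continuous on $\mathcal B$ for the product topology.
\end{proposition}

\begin{proof}
The vector field is smooth on $\ell^\infty$. Consider a solution on $[0,T]$, put $e_n=1+\frac12p_n^2+V(r_n)-\min V$, and let $E$ be the supremum of $e_n(t)$ over all $n$ and $t\in[0,T]$. With $\lambda=\frac12-\frac1{N+1}$, the energy flux satisfies
\[
|p_{n+1}V'(r_n)|\le CE^\lambda(e_n+e_{n+1}).
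\]
Let $\ell=1+TE^\lambda$ and $W=\sum_ne^{-|n-k|/\ell}e_n$. Then $W(0)\le C\ell$ and $\dot W\le CE^\lambda W/\ell$, so $e_k\le W\le C\ell$ on $[0,T]$. Hence $E\le C(1+TE^\lambda)$, that is, $E\le C(1+T)^{2(N+1)/(N+3)}$. With time reversal, this gives the bound and global existence.

On bounded subsets of $\ell^\infty$, the vector field is Lipschitz for the norm $\sup_ne^{-|n|}|x_n|$, which induces the product topology. Continuity follows from Gronwall's inequality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BMS} I.~Baldom\'a, P.~Mart\'in and D.~Scarcella, \emph{Degenerate fixed points of maps in Banach spaces and lattices with decay and their invariant manifolds}, arXiv:2607.25577 (2026).
\bibitem{BM} P.~Butt\`a and C.~Marchioro, \emph{Dynamics of infinite classical anharmonic crystals}, J. Stat. Phys. 164 (2016).
\bibitem{CC} J.-M.~Coron and E.~Cr\'epeau, \emph{Exact boundary controllability of a nonlinear KdV equation with critical lengths}, J. Eur. Math. Soc. 6 (2004).
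\bibitem{DSS} B.~Dodson, A.~Soffer and T.~Spencer, \emph{The nonlinear Schr\"odinger equation on $\Z$ and $\R$ with bounded initial data: examples and conjectures}, J. Stat. Phys. 180 (2020).
\bibitem{EP} J.~M.~English and R.~L.~Pego, \emph{On the solitary wave pulse in a chain of beads}, Proc. Amer. Math. Soc. 133 (2005).
\bibitem{FPU} E.~Fermi, J.~Pasta and S.~Ulam, \emph{Studies of nonlinear problems}, Los Alamos report LA-1940 (1955).
\bibitem{FLM} E.~Fontich, R.~de la Llave and P.~Mart\'in, \emph{Dynamical systems on lattices with decaying interaction I: a functional analysis framework}, J. Differential Equations 250 (2011).
\bibitem{FP} G.~Friesecke and R.~L.~Pego, \emph{Solitary waves on Fermi--Pasta--Ulam lattices}, II and III, Nonlinearity 15 (2002) and 17 (2004).
\bibitem{FW} G.~Friesecke and J.~A.~D.~Wattis, \emph{Existence theorem for solitary waves on lattices}, Comm. Math. Phys. 161 (1994).
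\bibitem{GG} F.~Giuliani and M.~Guardia, \emph{Arnold diffusion in Hamiltonian systems on infinite lattices}, Comm. Pure Appl. Math. 77 (2024).
\bibitem{KLS} V.~Kaloshin, M.~Levi and M.~Saprykina, \emph{Arnol'd diffusion in a pendulum lattice}, Comm. Pure Appl. Math. 67 (2014).
\bibitem{Karlin} S.~Karlin, \emph{Total positivity}, Vol.~I, Stanford University Press, 1968.
\bibitem{LLL} O.~E.~Lanford, J.~L.~Lebowitz and E.~H.~Lieb, \emph{Time evolution of infinite anharmonic systems}, J. Stat. Phys. 16 (1977).
\bibitem{PW} L.~E.~Payne and H.~F.~Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. 5 (1960).
\bibitem{SaW} A.~Saumard and J.~A.~Wellner, \emph{Log-concavity and strong log-concavity: a review}, Stat. Surv. 8 (2014).
\bibitem{SW} A.~Soffer and M.~I.~Weinstein, \emph{Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations}, Invent. Math. 136 (1999).
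\bibitem{Teschl} G.~Teschl, \emph{Jacobi operators and completely integrable nonlinear lattices}, American Mathematical Society, 2000.
\end{thebibliography}

\end{document}
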